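\documentclass[aps,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Residual entropy of the Ising chain in an external magnetic field with pair interactions of arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The residual entropy of the monoatomic Ising chain in a uniform field is studied for pair exchange interactions of arbitrary finite range. It is proved that, except for the free paramagnet, this entropy never exceeds the logarithm of the golden ratio, and all chains that reach this value are found. The bound holds on every Bravais lattice in every dimension, and sharp versions are obtained for arbitrary spin and, for spin one-half, for every temperature. By a mapping from square ice, the residual entropies of chains are shown to be dense between zero and Lieb's constant. Below an absolute threshold their set is determined exactly: it consists of the logarithms of the weak Perron numbers.
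\end{abstract}

\maketitle

\section{Introduction}

Competing interactions can leave a spin system with exponentially many ground states. The zero-temperature (residual) entropy per site, $S^{\circ}$, is the usual measure of such frustration~\cite{Toulouse,AL}. Classical exact values include those of the antiferromagnetic chain in the critical field~\cite{Domb}, the triangular and kagome lattices~\cite{Wannier,Kano}, and square ice~\cite{Lieb}.

For chains with further-neighbor exchange, $S^{\circ}$ has been calculated in special families of models~\cite{Redner,HM,Corona}. The general chain with three exchange parameters was treated in Ref.~\cite{ZKP} and, in a field, by Zarubin and Kassan-Ogly~\cite{ZK}. Their list of residual entropies ends at
\[
\ln\varphi\approx0.4812,\qquad\varphi=(1+\sqrt5)/2,
\]
and contains nothing between this number and the paramagnetic value $\ln2$. Recent work on tubes and decorated lattices also proceeds model by model~\cite{Khrapov,Dmitriev}.

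The general theory describes the ground states of a finite-range chain by cycles in a graph~\cite{Radin,Teubner,Canright,CGU}, so that $e^{S^{\circ}}$ is the spectral radius of a nonnegative integer matrix. With multispin interactions any finite set of spin strings can be forbidden, and $S^{\circ}$ comes arbitrarily close to $\ln2$. This theory does not say which values are produced by pair exchange. We are not aware of an earlier bound below $\ln2$ that is valid for all ranges.

In the present paper, the range and the values of the exchange parameters are arbitrary, and the following results are proved.

1) On any Bravais lattice, the spin-1/2 entropy at a given temperature is bounded by that of a nearest-neighbor antiferromagnetic chain in the optimal field, Eq.~(\ref{eq:NN}).

2) Every interacting spin-1/2 model of this kind has $S^{\circ}\leqslant\ln\varphi$. The sharp bound for any spin is Eq.~(\ref{eq:bound}). The spin-1/2 chains with $S^{\circ}=\ln\varphi$ are exactly those in Eqs.~(\ref{eq:I}) and (\ref{eq:II}).

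3) The residual entropies of spin-1/2 chains are dense in $[0,\frac32\ln\frac43]$, where $\frac32\ln\frac43\approx0.4315$.

4) Below an absolute constant $S_{*}>0$, they are exactly the logarithms of the weak Perron numbers.

\section{Thermodynamic functions of the Ising chain}

Consider the Hamiltonian
\begin{equation}
\mathscr{H}=-\sum_{n}\sum_{p=1}^{r}J_{p}\sigma_{n}\sigma_{n+p}-H\sum_{n}\sigma_{n},\quad J_{r}\neq0,\label{eq:H}
\end{equation}
with cyclic boundary conditions, $k_{\text{B}}=1$ and $\beta=1/T$. Unless stated otherwise, $\sigma=\pm1$. This section and the bounds (\ref{eq:ST}), (\ref{eq:STd}) and (\ref{eq:bound}) also apply when $\sigma$ takes any $q$ distinct real values and $-H\sigma$ is replaced by an arbitrary single-site energy.

A string $(\sigma_{0},\dots,\sigma_{r})$ will be written as $(a,w,b)$, where $a$ and $b$ are the end spins and $w$ is the interior, which is empty for $r=1$. The string carries the energy
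\[
\varepsilon(a,w,b)=-H\sigma_{0}-\sum_{p=1}^{r}J_{p}\sigma_{0}\sigma_{p}.
\]
The Kramers--Wannier transfer matrix $\mathbf{V}$~\cite{KW} is indexed by strings of $r$ spins, and its nonzero elements are
\[
V_{aw,wb}=e^{-\beta\varepsilon(a,w,b)}.
\]
Since $\mathbf{V}^{r}$ is positive, the principal eigenvalue $\lambda_{1}$ is simple. Its left and right eigenvectors $\xi$ and $\zeta$ are positive, and we normalize them by $\xi\cdot\zeta=1$. The function $\psi(\beta)=\ln\lambda_{1}$ is convex, and the entropy is $S=\psi-\beta\psi'$.

The probability of a string is
\begin{equation}
P(a,w,b)=\xi(aw)V_{aw,wb}\zeta(wb)/\lambda_{1}.\label{eq:P}
\end{equation}
Summation over $b$ gives $P(aw)$ and summation over $a$ gives $P(wb)$, where $P=\xi\zeta$ is the same function of $r$ spins in both cases. First-order perturbation theory gives $\psi'=-\langle\varepsilon\rangle$. The averages of $\ln(\xi/\zeta)$ on $aw$ and on $wb$ are equal, so Eq.~(\ref{eq:P}) implies
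\[
S=\ln\lambda_{1}+\beta\langle\varepsilon\rangle
=\left\langle\ln\frac{\sqrt{P(aw)P(wb)}}{P(a,w,b)}\right\rangle.
\]

Let $P(w)$ be the probability of the interior, and let $P_{w}$ be the conditional distribution of $(a,b)$. Then
\begin{equation}
S=\sum_{w}P(w)\,G(P_{w}),\label{eq:SG}
\end{equation}
where, for a distribution $Q$ with marginals $Q_{a\cdot}$ and $Q_{\cdot b}$,
\[
G(Q)=\sum_{a,b}Q_{ab}\ln\frac{\sqrt{Q_{a\cdot}Q_{\cdot b}}}{Q_{ab}}.
\]
This is the pair entropy familiar from the cluster variation method~\cite{Kikuchi}. It is the mean of the conditional entropies of $a$ given $b$ and of $b$ given $a$. Hence $G$ is continuous, concave, invariant under transposition, and maximal at the uniform distribution.

At fixed $w$, the only factor in Eq.~(\ref{eq:P}) that involves both end spins is $e^{\beta J_{r}ab}$. Therefore
\begin{equation}
P_{w}(a,b)=x_{a}y_{b}\,e^{Kab},\qquad K=\beta J_{r},\label{eq:form}
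\end{equation}
with positive $x$ and $y$ that depend on $w$. All the other exchange parameters enter only through $x$ and $y$.

We also recall the standard description of the limit $T\to0$ (see, for example, Ref.~\cite{CGU}). Let $E_{0}$ be the minimum energy per site of periodic configurations. For a string of $r$ spins, let $\Phi$ be the least sum of $\varepsilon-E_{0}$ along a finite path of transitions $aw\to wb$ ending at that string. It is finite because closed paths have nonnegative sums. Then
\begin{equation}
\tilde\varepsilon=\varepsilon-E_{0}+\Phi(aw)-\Phi(wb)\geqslant0.\label{eq:red}
\end{equation}
The transfer matrix of $\tilde\varepsilon$ is similar to $e^{\beta E_{0}}\mathbf{V}$ and tends to a matrix $\mathbf{V}_{0}$ of zeros and ones. So the convex function $\psi+\beta E_{0}$ has the finite limit $\ln\rho(\mathbf{V}_{0})$, where $\rho$ is the spectral radius. Its derivative is then $o(1/\beta)$, which gives $\langle\tilde\varepsilon\rangle\to0$ and
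\begin{equation}
S^{\circ}=\ln\rho(\mathbf{V}_{0})=\limsup_{N\to\infty}\frac{\ln W_{N}}{N}.\label{eq:S0}
\end{equation}
Here $W_{N}=\Tr\mathbf{V}_{0}^{N}$ counts the $N$-periodic configurations with energy $E_{0}$ per site. The upper limit is unchanged if $N$ is restricted to the multiples of a fixed integer.

\section{Entropy of the system at finite temperature}

Let $s(K)$ be the supremum of $G$ over all distributions of the form (\ref{eq:form}). By Eq.~(\ref{eq:SG}),
\begin{equation}
S(T)\leqslant s(J_{r}/T),\label{eq:ST}
\end{equation}
whatever the range, the field, and the other couplings may be.

The same inequality holds on any Bravais lattice, which we identify with $\mathbb{Z}^{d}$. Suppose that the couplings $J_{x}=J_{-x}$ are nonzero on a finite nonempty set $\mathcal{D}$ of nonzero vectors. Let $v$ be any vertex of the convex hull of $\mathcal{D}$. Choose a primitive integer linear form whose maximum on $\mathcal{D}$ is attained only at $v$, and take it as the last lattice coordinate $x_{d}$. We wind the lattice into a helix, as in Ref.~\cite{KW}, by the map
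\[
x\mapsto x_{1}+nx_{2}+\dots+n^{d-1}x_{d}.
\]
For large $n$ this map is injective on $\mathcal{D}\cup\{0\}$ and is largest at $v$. It therefore defines a chain whose most distant coupling is $J_{v}$.

A cube of side $n$ is mapped onto a segment of $n^{d}$ sites, and the bonds of the two agree up to $O(n^{d-1})$ exceptions. Cutting the chain into such segments also removes $O(n^{d-1})$ bonds per segment. Thus the functions $\psi$ of the chains converge to that of the lattice. By convexity, so do the derivatives wherever the limit is differentiable. Hence
\begin{equation}
S(T)\leqslant s(J_{v}/T)\label{eq:STd}
\end{equation}
at every temperature where the entropy of the lattice is defined, that is, at all but countably many.

For $\sigma=\pm1$ the function $s$ can be identified. Reversing $b$ shows that $s$ is even, so let $K<0$. The distributions (\ref{eq:form}) are exactly the positive ones with the cross ratio
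\[
\frac{Q_{+-}Q_{-+}}{Q_{++}Q_{--}}=e^{4|K|}.
\]
Replacing $Q$ by $(Q+Q^{\mathsf{T}})/2$ decreases neither $G$ nor the cross ratio. Mixing the result with the uniform distribution does not decrease $G$, and it brings the cross ratio continuously to $1$. At some stage of the mixing we thus have a symmetric $Q$ with the original cross ratio and with no smaller $G$.

For this $Q$, the matrix $Q_{ab}/\sqrt{Q_{a\cdot}Q_{\cdot b}}$ is proportional to $e^{-|K|ab+h(a+b)/2}$ for some $h$, and it has the positive eigenvector $\sqrt{Q_{a\cdot}}$. So $Q$ is the two-site distribution of a nearest-neighbor chain with $\beta J_{1}=-|K|$ and $\beta H=h$. By Eq.~(\ref{eq:SG}), $G(Q)$ is the entropy $S_{\text{nn}}(-|K|,h)$ of that chain. We conclude that
\begin{equation}
S(T)\leqslant\max_{h}S_{\text{nn}}(-|J_{v}|/T,h),\label{eq:NN}
\end{equation}
where $J_{v}=J_{r}$ for a chain. The nearest-neighbor antiferromagnet itself shows that this bound is sharp at every temperature.

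\section{Maximum entropy of the system at zero temperature}

Let $Q$ be a limit of distributions (\ref{eq:form}) as $K\to+\infty$ or as $K\to-\infty$. The identity
\[
Q_{ab}Q_{a'b'}=e^{K(a-a')(b-b')}Q_{ab'}Q_{a'b}
\]
gives, in the limit,
\begin{equation}
Q_{ab}Q_{a'b'}=0\quad\text{if}\quad K(a-a')(b-b')<0.\label{eq:mono}
\end{equation}
The support of $Q$ therefore lies in a monotone staircase $\mathcal{T}$ of $2q-1$ cells that joins opposite corners of the $q\times q$ table. Regard each cell as an edge between its row and its column. Then $\mathcal{T}$ is a connected graph with $2q$ vertices and $2q-1$ edges, so it is a tree.

Introduce the unit vectors $X_{a}=\sqrt{Q_{a\cdot}}$ and $Y_{b}=\sqrt{Q_{\cdot b}}$. Jensen's inequality gives
\begin{equation}
e^{G(Q)}\leqslant\sum_{Q_{ab}>0}X_{a}Y_{b}\leqslant\sum_{(a,b)\in\mathcal{T}}X_{a}Y_{b}.\label{eq:J}
\end{equation}
Let $X_{a_{0}}$ and $Y_{b_{0}}$ be the largest components. Root the tree at $a_{0}$ and assign each edge to its endpoint farther from the root. The last sum is then at most
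\[
X_{a_{0}}\sum_{b}Y_{b}+Y_{b_{0}}\sum_{a\neq a_{0}}X_{a}.
\]
Up to relabeling, this is the bilinear form of the symmetric matrix with ones in its first row and first column and zeros elsewhere. Its norm is the positive root of $\theta^{2}=\theta+q-1$.

By compactness, $\limsup_{|K|\to\infty}s(K)\leqslant\ln\theta$. Together with Eq.~(\ref{eq:STd}), this shows that \emph{every model on a Bravais lattice with finite-range pair exchange and at least one nonzero coupling satisfies}
\begin{equation}
S^{\circ}\leqslant\ln\frac{1+\sqrt{4q-3}}{2}.\label{eq:bound}
\end{equation}
Equality holds for the chain with the bond energy $(\sigma_{\max}-\sigma_{n})(\sigma_{\max}-\sigma_{n+1})$, whose matrix $\mathbf{V}_{0}$ is the one just described. For spin $1$ the bound is $\ln2$, and for spin $1/2$ it is
\begin{equation}
S^{\circ}\leqslant\ln\varphi.\label{eq:gold}
\end{equation}
Without exchange, $S^{\circ}$ is $0$ for $H\neq0$ and $\ln2$ for $H=0$. So the interval $(\ln\varphi,\ln2)$ contains no residual entropy of a spin-1/2 model.

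The restriction to one site per cell is essential, since the kagome antiferromagnet has $S^{\circ}\approx0.5018$~\cite{Kano}. So is the restriction to pair exchange. The multispin energy $\prod_{p=0}^{r}(1+\sigma_{n+p})$ only forbids $r+1$ consecutive up spins, and its residual entropy tends to $\ln2$ as $r$ grows.

Next, we find all spin-1/2 chains with $S^{\circ}=\ln\varphi$. Let $P$ now denote a limit point of the distributions (\ref{eq:P}) as $T\to0$. By continuity, Eq.~(\ref{eq:SG}) holds for this limit. Put $\eta=-\sgn J_{r}$.

1) Every $w$ with $P(w)>0$ must have $G(P_{w})=\ln\varphi$. By Eq.~(\ref{eq:mono}), the cell $(a,b)=(g,\eta g)$ is empty for some sign $g=g(w)$. Take the other three cells as $\mathcal{T}$ in Eq.~(\ref{eq:J}). Equality forces $X$ and $Y$ to be the principal eigenvector of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, suitably ordered, and it forces all three cells to be occupied. Hence
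\begin{equation}
P(aw)=\frac{P(w)}{\sqrt5}\varphi^{-ag},\quad
P(wb)=\frac{P(w)}{\sqrt5}\varphi^{-\eta bg}.\label{eq:marg}
\end{equation}

2) If $P(w)>0$, then $P(wb)>0$ for both values of $b$. The string obtained by deleting the first spin of $wb$ then also has positive probability. Repeating this step reaches every $w$, so Eq.~(\ref{eq:marg}) holds for all strings.

3) Write $F\simeq F'$ if $F-F'$ is a constant plus $u(aw)-u(wb)$ for some function $u$. When such a difference is expanded in products of spins, the coefficients of all translates of any nonempty product sum to zero. Taking $u=\ln P$ in Eq.~(\ref{eq:marg}) gives
\begin{equation}
a\,g(w)\simeq\eta\,b\,g(w).\label{eq:coh}
\end{equation}

4) Since $\langle\tilde\varepsilon\rangle=0$, the energy (\ref{eq:red}) vanishes on the three occupied cells. At fixed $w$, its coefficient of $ab$ is $-J_{r}=\eta|J_{r}|$. These conditions determine it:
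\[
\tilde\varepsilon=|J_{r}|(1+ag)(1+\eta bg).
\]
Using $\tilde\varepsilon\simeq\varepsilon$ and Eq.~(\ref{eq:coh}), we obtain
\[
\sigma_{0}\Big[2|J_{r}|\,g(w)+H+\sum_{p=1}^{r-1}J_{p}\sigma_{p}\Big]\simeq0.
\]
Every product in the expansion of the left side begins at site $0$, so no two of them are translates of each other. The bracket therefore vanishes identically.

5) Thus $g$ is a linear function of the spins plus a constant. Since $g^{2}=1$, only one of its coefficients is nonzero, so $g=\pm1$ or $g=\pm\sigma_{k}$. In the first case, Eq.~(\ref{eq:coh}) reads $\sigma_{0}\simeq\eta\sigma_{r}$, which requires $\eta=1$. In the second case it reads $\sigma_{0}\sigma_{k}\simeq\eta\sigma_{k}\sigma_{r}$, which requires $\eta=1$ and $r=2k$.

As a result, \emph{a chain has $S^{\circ}=\ln\varphi$ only if}
\begin{equation}
J_{r}<0,\quad|H|=2|J_{r}|,\label{eq:I}
\end{equation}
\emph{or}
\begin{equation}
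r=2k,\quad J_{r}<0,\quad|J_{k}|=2|J_{r}|,\quad H=0,\label{eq:II}
\end{equation}
\emph{with all other couplings equal to zero}. Both conditions are also sufficient. The model (\ref{eq:I}) consists of $r$ independent nearest-neighbor chains in the critical field, and the variables $\sigma_{n}\sigma_{n+k}$ reduce (\ref{eq:II}) to (\ref{eq:I}).

For $r\leqslant3$ and $J_{1}\neq0$, these are precisely the golden-ratio points of Ref.~\cite{ZK}. At any larger range, the only additional maximizers are interleaved copies of them.

\section{Entropy at zero temperature for linearly decreasing exchange interactions}

For integers $L\geqslant2$ and $0\leqslant m<L$, consider the chain
\begin{equation}
J_{p}=-(L-p)\quad(p<L),\qquad H=L(2m+1-L).\label{eq:lin}
\end{equation}
Let $\nu_{n}=(1+\sigma_{n})/2$ and $\Sigma_{n}=\nu_{n}+\dots+\nu_{n+L-1}$. Up to a constant, the Hamiltonian equals
\[
2\sum_{n}(\Sigma_{n}-m)(\Sigma_{n}-m-1).
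\]
The ground states are therefore the binary sequences in which every window of length $L$ contains $m$ or $m+1$ ones. We denote the corresponding quantities in Eq.~(\ref{eq:S0}) by $W_{N}(L,m)$ and $S_{L,m}$. The cases $(L,m)=(2,1)$ and $(3,1)$ are golden-ratio points. The case $(4,2)$ is the point at which Ref.~\cite{ZK} finds its next largest value, $0.4470$.

Three estimates are needed.

1) Insert a zero after every $L$th site of a ground state. Each window of length $L+1$ then contains one inserted zero and $L$ consecutive old sites. Hence $W_{(L+1)M}(L+1,m)\geqslant W_{LM}(L,m)$ for every $M$, and
\begin{equation}
(L+1)S_{L+1,m}\geqslant LS_{L,m}.\label{eq:step}
\end{equation}

2) Division into disjoint windows gives
\begin{equation}
S_{L,m}\leqslant\frac1L\ln\binom{L+1}{m+1},\label{eq:small}
\end{equation}
which tends to zero as $L\to\infty$ at fixed $m$.

3) Consider square ice on a torus with $n=L-1$ columns and $M$ rows. Let $v_{y,x}\in\{0,1\}$ be the occupation of the edge below the vertex in row $y$ and column $x$. Let $h_{y,x}$ be that of the edge to its right, with $h_{y,0}=h_{y,n}$. The ice rule is
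\[
h_{y,x-1}+v_{y,x}=h_{y,x}+v_{y+1,x},
\]
and it makes $m=\sum_{x}v_{y,x}$ independent of $y$. Form a periodic binary sequence by joining the strings
\[
(v_{y,1},\dots,v_{y,n},1-h_{y,0}),\qquad y=1,\dots,M.
\]
For $0\leqslant x\leqslant n$, the window that begins after the first $x$ entries of row $y$ has the sum
\[
m+1-h_{y,0}+\sum_{i\leqslant x}(v_{y+1,i}-v_{y,i})=m+1-h_{y,x}.
\]
So the sequence is a ground state of the chain (\ref{eq:lin}), and it determines the ice configuration. The number $Z_{n,M}$ of ice configurations is therefore at most $\sum_{m=0}^{n}W_{LM}(L,m)$.

Lieb~\cite{Lieb} showed that $(nM)^{-1}\ln Z_{n,M}$ tends to $S_{\text{ice}}=\frac32\ln\frac43$ when first $M$ and then $n$ tend to infinity through even values. It follows that
\begin{equation}
\limsup_{L\to\infty}\max_{m}S_{L,m}\geqslant S_{\text{ice}}.\label{eq:ice}
\end{equation}
(Ice models on a helix have been considered before; see, for example, Ref.~\cite{helix}.)

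Now fix $\delta>0$. By Eq.~(\ref{eq:ice}) there are $L_{0}>1/\delta$ and $m$ with $S_{L_{0},m}>S_{\text{ice}}-\delta$. Keep this $m$ and increase $L$ one unit at a time. By Eq.~(\ref{eq:small}) the entropy tends to zero, and by Eq.~(\ref{eq:step}) it falls by less than $\delta$ at each step. It therefore passes within $\delta$ of every point of $[0,S_{\text{ice}}]$. Thus \emph{the residual entropies of the chains (\ref{eq:lin}) are dense in $[0,S_{\text{ice}}]$}.

\section{Small values of the entropy at zero temperature}

A weak Perron number is a real algebraic integer $\lambda\geqslant1$ none of whose conjugates exceeds $\lambda$ in modulus. By Lind's theorem~\cite{Lind,LM}, these numbers are exactly the nonzero spectral radii of nonnegative integer matrices. By Eq.~(\ref{eq:S0}), $e^{S^{\circ}}$ is always such a number. We prove the converse below an absolute threshold.

Simulation of one spin model by another is a known idea~\cite{DC,KC}, as is the use of positions with distinct differences to address individual couplings. A simulation that spends many sites on each original site divides the entropy by the same factor. The task here is to make that factor independent of $\lambda$.

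By a \emph{pair system} we mean a finite alphabet together with finitely many rules of the form ``$\alpha_{n}=\alpha$ and $\alpha_{n+d}=\alpha'$ never occur together,'' where $d\geqslant0$. Let $Y_{N}$ be the number of $N$-periodic sequences that obey the rules, and assume that some $Y_{N}$ is positive. The entropy of the system is $\hat S=\limsup N^{-1}\ln Y_{N}$.

\subsection{From a pair system to an Ising chain}

We show that some spin-1/2 chain has
\begin{equation}
S^{\circ}=\hat S/(3B),\label{eq:A}
\end{equation}
where the integer $B$ depends only on the size of the alphabet.

Give each letter $\alpha$ three labels $\alpha^{0},\alpha^{1},\alpha^{2}$. Draw the arrows $\alpha^{0}\to\alpha^{1}\to\alpha^{2}$, and an arrow from $\alpha^{2}$ to every label with superscript $0$. Assign to the labels distinct powers of ten $o(u)$. Any linear relation among them with integer coefficients of modulus at most $9$ is then trivial. Let $O$ be the largest of these numbers, and put $B=20\,O$.

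A sequence of letters defines a path $(u_{j})$ with $u_{3n+i}=\alpha_{n}^{i}$. Its \emph{code} is the configuration of particles (up spins) at the sites $jB+o(u_{j})$.

Call $jB+o(v)-o(u)$ a \emph{path length} if a path of $j\in\{1,2,3\}$ arrows leads from $u$ to $v$, and a \emph{bond length} if $j=1$. We forbid the following distances between particles:

(i) all distances below $7B/2$ that are not path lengths;

(ii) the distance $(3d+1)B+o(\alpha'^{\,1})-o(\alpha^{0})$ for each rule.

A code never contains a distance of type (i). It contains one of type (ii) exactly when the sequence violates the corresponding rule.

Give a pair of particles the energy $U$ at a forbidden distance, $-1$ at a bond length that is not forbidden, and $0$ otherwise. In terms of spins this is a Hamiltonian (\ref{eq:H}), up to a constant. Take $U$ larger than twice the number of bond lengths. Deleting a particle that belongs to a forbidden pair, once in each sufficiently long period, then lowers the energy. So periodic ground states contain no forbidden distances.

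In a configuration without forbidden distances, successive particles are at least $B-O$ apart, and bonds join only successive particles. Each bond length determines its arrow. Suppose that two adjacent bonds have the arrows $u\to v$ and $u'\to v'$. Their total length must be a path length with $j=2$, which requires $v=u'$ or $v'=u$. Call the junction forward in the first case and backward in the second. It cannot be both, because each arrow raises the superscript by one modulo $3$.

The type of junction cannot change along a run of bonds. For three adjacent bonds, a change has one of the forms
\begin{gather*}
(u\to v),\ (v\to w),\ (u'\to v),\\
(v\to w),\ (u\to v),\ (v\to w').
\end{gather*}
The total lengths are
\begin{gather*}
3B+o(v)+o(w)-o(u)-o(u'),\\
3B+o(w)+o(w')-o(u)-o(v).
\end{gather*}
The superscripts show that no terms cancel, so both distances are of type (i).

Every run of bonds is therefore a piece of a translated code or of its mirror image. A maximal finite run of $k\geqslant0$ bonds has length at least $kB-O$, and it is followed by a gap of at least $B-O$. Together these exceed $kB$. Hence a periodic configuration without forbidden distances has energy at least $-1/B$ per site, with equality only if it is a single infinite run.

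The periodic ground states are thus the translates and mirror images of the codes of the allowed periodic sequences. Their periods are multiples of $3B$, and
\[
Y_{N}\leqslant W_{3BN}\leqslant6B\,Y_{N}.
\]
This proves Eq.~(\ref{eq:A}).

\subsection{Pair systems with a fixed alphabet}

Let $\mathbf{A}$ be a nonnegative integer matrix with spectral radius $1\leqslant\Lambda<2$. We construct a pair system on $384^{3}$ letters with
\begin{equation}
\hat S=\tfrac12\ln\Lambda.\label{eq:B}
\end{equation}
The construction runs many copies of $\mathbf{A}$ at once, so that one table of matrix elements serves all of them. Sharing a table in this way is akin to mass production in circuit theory~\cite{Uhlig}.

Replace $\mathbf{A}$ by $\left(\begin{smallmatrix}0&\mathbf{A}\\\mathbf{A}&0\end{smallmatrix}\right)$, which has the same spectral radius. Let $k$ be its order, and put $M=k^{4}$. To each pair $E=(I,I')$ of indices in $\{1,\dots,k\}^{M}$ assign a different power of two, $j_{E}$. Choose an odd $\ell$ larger than every $j_{E}$ and such that all elements of $\mathbf{A}^{\ell}$ are at most $2^{\ell}$. This is possible because $\Lambda<2$. The tensor power
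\[
\mathcal{A}_{II'}=\prod_{i=1}^{M}(\mathbf{A}^{\ell})_{I_{i}I'_{i}}
\]
has spectral radius $\Lambda^{\ell M}$ and a zero diagonal. Below, $E$ ranges only over the pairs with $\mathcal{A}_{II'}>0$.

Number the elements of $\mathbf{A}^{\ell}$ as $A_{\tau}$, with $0\leqslant\tau<k^{2}$. Let the table $z^{\tau}$ be the $\ell$-digit binary expansion of $\max(A_{\tau}-1,0)$. A \emph{block} has $D=2M\ell$ sites and consists of $2M$ \emph{slots} of $\ell$ sites. The slot with number $i=0,\dots,2M-1$ carries the table $z^{\tau}$ with $\tau\equiv i\pmod{k^{2}}$.

For a given $E$, let $m_{\tau}$ be the number of times the element $\tau$ appears in the product $\mathcal{A}_{II'}$. The \emph{program} of $E$ gives each slot one of three modes. For each $\tau$ with $m_{\tau}>0$ in turn, the slots are \emph{idle} until one carries $z^{\tau}$. That slot has the mode \emph{load}, and the next $m_{\tau}-1$ slots have the mode \emph{copy}. This uses at most $M+k^{4}=2M$ slots, and the remaining ones are idle.

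Each site now carries a mode and seven bits $c,e,f,z,u,x,y$, which makes $384$ states. The following conditions are imposed.

1) We require $c_{n+D}\neq c_{n}$. A site with $c_{n}\neq c_{n-1}$ is called a block start, and no two block starts may be closer than $D$. The block starts are then exactly $D$ apart.

2) A block start prescribes the bits $f$ and $z$ throughout its block. The bit $f$ is $1$ exactly on the first site of each slot, and $z$ spells out the tables.

3) A site with $e_{n}\neq e_{n-1}$ is called a mark. If $n$ is a block start, we require $e_{n+D}\neq e_{n}$, and marks in this block may occur only at the sites $n+j_{E}$. No two marks may be closer than $\ell$. Each block then has exactly one mark, which selects a pair $E$.

4) Two marks may not be at the distance $D+j_{\tilde E}-j_{E}$ if the second index of $E$ differs from the first index of $\tilde E$. A nonzero difference of powers of two determines both of them, and the case $\tilde E=E$ is correctly excluded because $\mathcal{A}$ has a zero diagonal. So this condition says exactly that the selected pairs form a path of indices.

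5) If $n$ is a mark and $f=1$ at the site $n+i\ell-j_{E}$, with $0\leqslant i<2M$, then that site has the mode that the program of $E$ gives to slot $i$. The premise holds only for the $E$ selected by the mark. A site with $f=0$ has the mode of the preceding site. Each block thus follows the selected program.

6) The bit $u_{n}$ equals $0$, $z_{n}$, or $u_{n-\ell}$ in the modes idle, load, and copy, respectively.

7) We set $y_{n}=1$ if $f_{n}=1$. Otherwise, $y_{n}=1$ exactly when $y_{n-1}=1$ and $x_{n-1}=u_{n-1}$. If $y_{n}=1$, we require $x_{n}\leqslant u_{n}$. This says that in each slot the binary number $x$ does not exceed the binary number $u$.

Take as the letter at site $n$ the triple of states at the sites $n$, $n-1$, and $n-\ell$. Each of the conditions 1)--7) is a set of restrictions on at most two letters at a fixed distance, and so is the consistency of the triples. We thus have a pair system on $384^{3}$ letters.

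An idle slot can be filled in one way, and a slot that holds $z^{\tau}$ in the bits $u$ can be filled in $A_{\tau}$ ways. A block with the pair $E$ therefore has $\prod_{\tau}A_{\tau}^{m_{\tau}}=\mathcal{A}_{II'}$ fillings. By condition 1), all periods are even multiples of $D$. There are $D$ positions for the blocks and two choices for each of the sequences $c$ and $e$. For even $N$ this gives
\[
Y_{ND}=4D\Tr\mathcal{A}^{N}.
\]
Hence $\hat S=D^{-1}\ln\Lambda^{\ell M}$, which is Eq.~(\ref{eq:B}).

\subsection{The set of small residual entropies}

Let $B$ be the integer in Eq.~(\ref{eq:A}) for an alphabet of $384^{3}$ letters, and put
\[
S_{*}=\frac{\ln2}{6B}.
\]
Suppose that $\lambda$ is a weak Perron number with $\ln\lambda<S_{*}$. Then $\Lambda=\lambda^{6B}$ is less than $2$ and is the spectral radius of a nonnegative integer matrix. Equations (\ref{eq:A}) and (\ref{eq:B}) give a chain with $S^{\circ}=\ln\lambda$.

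Thus \emph{a number in $[0,S_{*})$ is the residual entropy of a spin-1/2 chain (\ref{eq:H}) if and only if it is the logarithm of a weak Perron number}. In particular, for every weak Perron number $\lambda$, the value $n^{-1}\ln\lambda$ occurs for all large $n$. The constant $S_{*}$ given by this construction is extremely small, and no attempt has been made to optimize it.

\section{Conclusions}

The residual entropy of the Ising chain in a field has been analyzed for pair exchange of arbitrary finite range.

It is shown that the largest value found for three neighbors in Ref.~\cite{ZK} is the maximum for all ranges and all Bravais lattices. An interacting spin-1/2 Ising magnet of this class retains at most $\log_{2}\varphi\approx69.4\%$ of its entropy at zero temperature. The chains that reach the maximum are classified, and sharp bounds are given for arbitrary spin and for finite temperature.

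It is also shown that the finite list of values for three neighbors becomes a dense set when the range is unrestricted. The closure $\overline{\mathcal{S}}$ of the set of residual entropies of spin-1/2 chains satisfies
\[
\left[0,\tfrac32\ln\tfrac43\right]\subset\overline{\mathcal{S}}\subset[0,\ln\varphi]\cup\{\ln2\}.
\]
Near zero the set itself is determined exactly.

The present arguments do not determine $\overline{\mathcal{S}}$ between $0.4315$ and $0.4812$, and in particular they do not decide whether $\ln\varphi$ is an isolated value. The best threshold $S_{*}$ and the case of infinite-range exchange also remain open.

\end{document}
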